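# A short proof of the minimax bounds for sparse Poisson inverse problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Raskutti and Willett proved minimax lower and upper bounds for sparse Poisson inverse problems under positivity and flux constraints. We give short, self-contained proofs of both. For the lower bound, we delete one element from a random support and apply the Cauchy–Schwarz inequality. For the upper bound, we analyse least squares by comparing the integral over a convex set with the integral over a half-size copy. No packing, covering, quantization, coding or information inequality is used. The proofs need weaker hypotheses than the original ones, and they remove a $\log T$ term from the upper bound.

## 1. The theorem

Throughout, $\|\cdot\|$ is the Euclidean norm and $\log$ is the natural logarithm.

Let $D=[d_1,\dots,d_p]$ be an orthogonal matrix with $d_1=p^{-1/2}\mathbf 1$, and put $J=\{2,\dots,p\}$. For $1\le s\le p-1$, the signal class is

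$$
\mathcal F=\bigl\{f\in\mathbb R_+^p:\ \|f\|_1=1,\ \ \langle f,d_j\rangle\neq0\text{ for at most $s$ indices }j\in J\bigr\}.
$$

A larger $s$ gives the same class as $s=p-1$. For an intensity $T>0$ and an unknown $f\in\mathcal F$, we observe independent counts

$$
y_i\sim\operatorname{Poisson}\bigl((TAf)_i\bigr),\qquad i=1,\dots,n.
$$

We write $P_f$ for the law of $y$. As in [1, Assumption 2.1], the sensing matrix has the form

$$
A=\frac{\widetilde A+\frac{a_u-2a_\ell}{\sqrt n}\mathbf 1_{n\times p}}{2\Delta\sqrt n},
\qquad \widetilde A_{ij}\in\Bigl[\frac{a_\ell}{\sqrt n},\frac{a_u}{\sqrt n}\Bigr],
\qquad \Delta=a_u-a_\ell>0. \tag{A}
$$

Fix $0\le\delta<1$. The other two assumptions of [1] are the two halves of the restricted isometry property: for all $x$ with $\|x\|_0\le 2s$,

$$
\|\widetilde ADx\|^2\le(1+\delta)\|x\|^2, \tag{R+}
$$

$$
\|\widetilde ADx\|^2\ge(1-\delta)\|x\|^2. \tag{R−}
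$$

Define the minimax risk and two quantities depending on the basis:

$$
R^*=\inf_{\hat f}\sup_{f\in\mathcal F}\mathbb E_f\|\hat f-f\|^2,\qquad
\lambda_k=\max_{\substack{v\in\{-1,0,1\}^J\\ \|v\|_0=k}}\Bigl\|\sum_{j\in J}v_jd_j\Bigr\|_\infty,\qquad
L=\max_{i,j}|D_{ij}|.
$$

**Theorem JRW** ([1, Theorems 2.1 and 2.2]). *Assume (A). There are constants $C_L,C_U>0$, depending only on $a_\ell$ and $a_u$, with the following properties. If (R+) holds, $p\ge10$ and $s<p/3-1$, then*

$$
R^*\ge C_L\max_{1\le k\le s}\min\Bigl\{\frac{k}{p^2\lambda_k^2},\ \frac{k}{(1+\delta)T}\log\frac{p-k-1}{k/2}\Bigr\}.
$$

*If (R+) and (R−) hold, then*

$$
R^*\le C_U\min\Bigl\{\frac{s\log_2p+s\log_2(T+1)}{(1-\delta)T},\ sL^2,\ 1\Bigr\}.
$$

We prove the following two statements. Section 6 checks that they contain Theorem JRW.

**Theorem 1.** *Assume (A) and $\|\widetilde Ad_j\|^2\le1+\delta$ for all $j\in J$. For every integer $1\le k\le\min(s,p/2)$,*

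$$
R^*\ge\frac k6\min\Bigl\{\frac1{p^2\lambda_k^2},\ \frac{2\Delta^2}{(1+\delta)T}\log\frac{2(p-k)}{k}\Bigr\}.
$$

**Theorem 2.** *Assume (A) and (R−). Let $\hat f$ minimize $\|y-TAg\|$ over $g\in\mathcal F$. For every $f\in\mathcal F$,*

$$
\mathbb E_f\exp\Bigl(\frac{(1-\delta)T}{256\Delta^2}\|\hat f-f\|^2\Bigr)\le N:=2^{s+1}\binom{p-1}{s}. \tag{1}
$$

*Moreover,*

$$
R^*\le\min\Bigl\{\frac{256\Delta^2\log N}{(1-\delta)T},\ sL^2,\ 1\Bigr\}. \tag{2}
$$

## 2. Previous proofs and what is new

**Lower bound.** The proof in [1] imports a sparse Varshamov–Gilbert packing from Raskutti, Wainwright and Yu [2]. It reduces estimation to multiple testing, bounds mutual information by Kullback–Leibler divergences, and applies Fano's inequality. Later lower bounds for related Poisson models [3, 4] also use a packing and Fano's inequality.

Two ways to avoid the packing are known from Gaussian models.

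- Duchi and Wainwright [5] use a distance-based Fano inequality; see also [6]. This still requires an entropy inequality, a mutual information bound and an estimate of the size of Hamming balls.
- Butucea, Ndaoud, Stepanova and Tsybakov [7] and Ndaoud [8] argue one coordinate at a time under a product prior. That prior is not supported on the sparse class, so a conditioning argument and a binomial tail bound are needed.

**Upper bound.** The proof in [1] follows Raginsky, Willett, Harmany and Marcia [9]. It quantizes the coefficients, projects onto the simplex and constructs a prefix code. It then invokes the Li–Barron oracle inequality, converts between Hellinger, Kullback–Leibler and Euclidean losses, and optimizes the quantization level. The projection need not preserve sparsity, so the subsequent use of restricted isometry needs further justification. Our estimator lies in $\mathcal F$, and this issue does not arise.

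The later Lasso analyses [3, 10] avoid the coding argument, but they do not give Theorem JRW. They assume a restricted eigenvalue condition and give bounds in probability. The upper bound of [3], stated for $\ell_q$-balls, also requires $T>2n\log p$. There is also a general model selection theory for Poisson processes, based on nets and robust tests [11]. We do not claim that the rate in (2) is beyond its reach.

**What is new.** The contribution is the pair of proofs in Sections 4 and 5. They use only the Cauchy–Schwarz and Jensen inequalities, Tonelli's theorem and a linear change of variables. No cited result is used in them. They also strengthen Theorem JRW in three ways.

1. The lower bound needs only a bound on column norms in place of (R+), and it holds for a wider range of $p$ and $s$.
2. The upper bound does not need (R+), and least squares satisfies the exponential moment bound (1).
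3. The factor $\log p+\log(T+1)$ improves to $\log(4ep/s)$, so the bounds match at all sufficiently high intensities.

**Sources of the ideas.** Comparing parameters that differ in one coordinate is Assouad's idea [12], and unequal weights for the two hypotheses appear in [7, 8]. The Cauchy–Schwarz change of measure is the one behind the constrained risk inequality of Brown and Low [13]. Least squares over a union of supports is analysed for Gaussian noise in [2], and the function $\psi$ below is an offset process in the sense of [14]. Lemma 3 combines the method of mixtures [15] with the shrinking argument that Blum and Kalai [16] used for universal portfolios.

## 3. Two consequences of the model

Put

$$
\bar f=\mathbf 1/p,\qquad \mu_f=TAf,\qquad b=T/n.
$$

Every $f\in\mathcal F$ equals $\bar f+\sum_{j\in J}\langle f,d_j\rangle d_j$.

By (A), the entries of $A$ lie in $[\frac1{2n},\frac1n]$. For $f,g\in\mathcal F$, the entries of $f-g$ sum to zero, so the constant part of $A$ annihilates $f-g$. These two observations give

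$$
\frac b2\le(\mu_f)_i\le b,
\qquad\qquad
\frac{\|\mu_f-\mu_g\|^2}{b}=\frac{T}{4\Delta^2}\|\widetilde A(f-g)\|^2. \tag{3}
$$

## 4. Proof of Theorem 1

Let $\hat f$ be any estimator whose maximal risk $R$ over $\mathcal F$ is finite. Define $\alpha>0$ by

$$
\alpha^2=\min\Bigl\{\frac1{p^2\lambda_k^2},\ \frac{2\Delta^2}{(1+\delta)T}\log\frac{2(p-k)}k\Bigr\}.
$$

We must show that $R\ge k\alpha^2/6$.

**The signals.** For $S\subseteq J$, put $f_S=\bar f+\alpha\sum_{i\in S}d_i$. Its entries sum to one. Suppose $|S|=k$ and $j\in S$. Since $\alpha\lambda_k\le1/p$, both $f_S$ and $f_S-2\alpha d_j$ are nonnegative, and so is their midpoint $f_{S\setminus j}$. Hence $f_S$ and $f_{S\setminus j}$ belong to $\mathcal F$.

**Two experiments.** Choose a $k$-element set $S\subseteq J$ uniformly, and then choose $j\in S$ uniformly. Define two laws for the triple $(S,j,y)$:

- under $P$, draw $y$ from $P_{f_S}$;
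- under $Q$, draw $y$ from $P_{f_{S\setminus j}}$.

Let $X=\langle\hat f(y),d_j\rangle$.

Under $P$, given $S$ and $y$, the index $j$ is uniform over $k$ coordinates whose true coefficient is $\alpha$. Under $Q$, given $S\setminus j$ and $y$, it is uniform over the remaining $p-k$ elements of $J$, whose true coefficient is $0$. The squared errors in any set of coordinates sum to at most the total squared error. Therefore

$$
\mathbb E_P(X-\alpha)^2\le\frac Rk,\qquad\qquad \mathbb E_QX^2\le\frac R{p-k}. \tag{4}
$$

**Change of measure.** For $\mu,\nu>0$,

$$
\sum_{m\ge0}\frac{(e^{-\nu}\nu^m/m!)^2}{e^{-\mu}\mu^m/m!}=e^{\mu-2\nu+\nu^2/\mu}=e^{(\nu-\mu)^2/\mu}.
$$

Multiply this identity over the $n$ counts, and use (3) with $f_S-f_{S\setminus j}=\alpha d_j$. For each pair $(S,j)$ we get

$$
\sum_y\frac{P_{f_S}(y)^2}{P_{f_{S\setminus j}}(y)}
\le\exp\Bigl(\frac2b\|\mu_{f_S}-\mu_{f_{S\setminus j}}\|^2\Bigr)
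\le\exp\Bigl(\frac{(1+\delta)T\alpha^2}{2\Delta^2}\Bigr)
\le\frac{2(p-k)}k.
$$

Averaging over $(S,j)$ shows that $W=dP/dQ$ satisfies $\mathbb E_QW^2\le2(p-k)/k$. By Cauchy–Schwarz and (4),

$$
\alpha=\mathbb E_P(\alpha-X)+\mathbb E_Q(WX)
\le\sqrt{\frac Rk}+\sqrt{\frac{2(p-k)}k\cdot\frac R{p-k}}
=(1+\sqrt2)\sqrt{\frac Rk}.
$$

Since $(1+\sqrt2)^2<6$, we conclude that $R\ge k\alpha^2/6$. ∎

## 5. Proof of Theorem 2

Fix $f\in\mathcal F$ and let $w=y-\mu_f$ be the noise. We have $e^x-1-x\le x^2$ for $|x|\le1$. So the Poisson moment generating function and (3) give

$$
\mathbb E\,e^{\langle w,t\rangle}=\exp\Bigl(\sum_i(\mu_f)_i\,(e^{t_i}-1-t_i)\Bigr)\le e^{b\|t\|^2}
\qquad\text{for }t\in[-1,1]^n. \tag{5}
$$

Define the random concave function

$$
\psi(t)=\langle w,t\rangle-2b\|t\|^2.
$$

**Lemma 3.** *Let $V\subseteq\mathbb R^n$ be a fixed subspace of dimension $r$, and let $K=V\cap[-1,1]^n$. Then*

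$$
\mathbb E\max_{z\in K}e^{\psi(z)/2}\le2^r.
$$

*Proof.* The case $r=0$ is trivial. Otherwise, integrate with respect to Lebesgue measure on $V$, and put $Z=\int_Ke^{-b\|t\|^2}dt\in(0,\infty)$. Since $K=-K$,

$$
\int_Ke^{\psi(t)/2}\,dt=\int_K\cosh\bigl(\tfrac12\langle w,t\rangle\bigr)\,e^{-b\|t\|^2}dt\ge Z.
$$

For every $z\in K$, the half-size copy $(z+K)/2$ lies in $K$. By concavity of $\psi$,

$$
\int_Ke^{\psi(t)}dt
\ \ge\ 2^{-r}\int_Ke^{\psi((z+t)/2)}dt
\ \ge\ 2^{-r}e^{\psi(z)/2}\int_Ke^{\psi(t)/2}dt
\ \ge\ 2^{-r}e^{\psi(z)/2}Z.
$$

Maximize over $z$ and take expectations. By (5) and Tonelli's theorem, the left side has expectation at most $Z$. ∎

**Least squares.** The minimizer $\hat f$ exists because $\mathcal F$ is nonempty and compact. Any choice of minimizer is measurable, because $y$ takes countably many values.

Put $v=\mu_{\hat f}-\mu_f$ and $z=v/(8b)$. Minimality gives $\|w-v\|^2\le\|w\|^2$, that is, $\langle w,v\rangle\ge\|v\|^2/2$. Hence

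$$
\psi(z)=\frac{\langle w,v\rangle}{8b}-\frac{\|v\|^2}{32b}
\ \ge\ \frac{\|v\|^2}{32b}
\ \ge\ \frac{(1-\delta)T}{128\Delta^2}\|\hat f-f\|^2. \tag{6}
$$

The last step uses (3) and (R−), which applies because $D^\top(\hat f-f)$ has at most $2s$ nonzero entries.

By (3), $z\in[-1,1]^n$. Also $\hat f-f=(\hat f-\bar f)-(f-\bar f)$, so $z$ lies in one of the $\binom{p-1}s$ nonrandom subspaces

$$
V_S=\operatorname{span}\bigl(\{A(f-\bar f)\}\cup\{Ad_j:j\in S\}\bigr),\qquad S\subseteq J,\ |S|=s.
$$

Each has dimension at most $s+1$. Summing the bound of Lemma 3 over these subspaces gives $\mathbb E\,e^{\psi(z)/2}\le N$. Together with (6), this proves (1). Jensen's inequality then gives the first bound in (2).

**The constant estimator.** The estimator $\bar f$ has risk

$$
\|f-\bar f\|^2=\sum_{j\in J}\langle f,d_j\rangle^2.
$$

This is at most $\|f\|^2\le\|f\|_1^2=1$. It is also at most $sL^2$, because at most $s$ terms are nonzero and $|\langle f,d_j\rangle|\le L\|f\|_1=L$. This proves the other two bounds in (2). ∎

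Poisson noise is not sub-Gaussian, so an inequality like (5) cannot hold on all of $\mathbb R^n$. Lemma 3 uses it only on the cube, and the physical constraints place $z$ in the cube. This is why no condition relating $T$ to $n$ is needed.

## 6. Recovering Theorem JRW

**Lower bound.** Applying (R+) to coordinate vectors gives the hypothesis of Theorem 1. If $s<p/3-1$, every $k\le s$ is allowed in that theorem, and

$$
\frac{2(p-k)}k\ge\frac{p-k-1}{k/2}>1.
$$

Maximizing over $k$ gives the lower bound of Theorem JRW with $C_L=\min(1,2\Delta^2)/6$.

**Upper bound.** Since $p\ge2$, we have $N\le(4p)^s\le p^{3s}$, so $\log N\le3s\log_2p$. Thus (2) gives the upper bound of Theorem JRW with $C_U=\max(1,768\Delta^2)$, even without the term $s\log_2(T+1)$. In [1], that sharper form is stated under the additional condition $\log(T+1)=O(\log p)$. Here it holds for every $T>0$.

**Matching rates.** Assume (A), (R+) and (R−), and suppose that $s\le p/2$ and $T\ge2\Delta^2p^2\lambda_s^2\log(p/s)$. Take $k=s$ in Theorem 1 and use $2(p-s)/s\ge p/s$. In Theorem 2, use $N\le(4ep/s)^s$. This gives

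$$
\frac{\Delta^2}{3(1+\delta)}\cdot\frac{s\log(p/s)}T
\ \le\ R^*\ \le\
\frac{256\Delta^2}{1-\delta}\cdot\frac{s\log(4ep/s)}T.
$$

Since $\log(4ep/s)\le5\log(p/s)$ in this range, the two sides agree up to a factor depending only on $\delta$. At low intensity, the general upper and lower bounds need not match, as in [1].
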